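\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathcal P}
\newcommand{\ad}{\oper2name{ad}}
\renewcommand{\ad}{\mathrm{ad}}

\begin{document}
\title[Nilpotent approximations]{Strong Nilpotency and Moduli of Nilpotent
Approximations for Special Multi-flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germs of special $m$-flags, $m\ge2$, are the points of the Monster tower over
$(m+1)$-space. We decide which of them are strongly nilpotent: exactly those
having a Kumpera--Ruiz form without constants. We then compute the nilpotent
approximation, and with it the small growth vector, at all sufficiently high
prolongations of any well-parameterized analytic curve germ. These
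approximations are classified by arrangements of subspaces of $\R^m$. As a
consequence, nilpotent approximations of special $m$-flags have continuous
moduli for every $m\ge2$, at least $1+\binom{m-1}{2}$ of them. Some questions
are collected at the end.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and History.}

Repeated Cartan prolongation of $\R^n$ yields manifolds
$$\cdots\to\Pp^k(n)\to\Pp^{k-1}(n)\to\cdots\to\Pp^0(n)=\R^n$$
carrying rank $n$ distributions $\Delta_k$. This is the Monster, or Semple,
tower. Put $m=n-1$. The germs of $\Delta_k$ are the Goursat germs when $m=1$,
and the germs of special $m$-flags of length $k$ when $m\ge2$
(\cite{MZ,M04,SY}).

A bracket generating distribution has, at each point, a weighted homogeneous
principal part, its \emph{nilpotent approximation} \cite{Be,AM}. The germ is
\emph{strongly nilpotent} if it is diffeomorphic to this approximation. Two
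questions about the tower come out of the work of Mormul.

\medskip
\noindent\textbf{Which points are strongly nilpotent?}
Mormul showed that a germ is strongly nilpotent if it has a Kumpera--Ruiz
normal form with all constants zero \cite[Theorem 4]{M04}, and that some
Goursat germs are not strongly nilpotent \cite{M03}. With Pelletier he studied
special $2$-flags of length at most four \cite{MP}. Sikorski \cite{Si} recently
proved that the forms without constants are distinguished by their small growth
vectors. He leaves open whether any other strongly nilpotent multi-flags exist.

\medskip
\noindent\textbf{Do moduli survive in the nilpotent approximation?}
The local classification of the germs themselves has continuous moduli.
Mormul \cite{M07} asked, for Goursat distributions, whether their nilpotent
approximations do too. The same question arises in every width $m$.

\medskip
In this paper we answer both questions for all $m\ge2$. There are no other
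strongly nilpotent points, at any level (Theorem \ref{strong}). Moduli do
survive, already for $2$-flags (Theorem \ref{moduli}). The second answer rests
on a description of the nilpotent approximation at points where the
Kumpera--Ruiz constants do not vanish (Theorem \ref{stable}). That description
also gives the small growth vector there. For Goursat germs this vector goes
back to Jean \cite{Je}; for multi-flags the formulas of \cite{M04,Si} concern
the forms without constants. We do not treat $m=1$.

We represent points of the tower by prolonged singular curves, and stabilize
them by appending regular steps, as do Montgomery--Zhitomirskii \cite{MZ} in
the plane and Castro--Montgomery \cite{CM} in $n$-space. The linear system we
attach to a curve is the adjoint equation familiar from the theory of singular
integral curves (see Hsu \cite{Hs}). Reading a growth vector off the
linearization along one curve is an idea found in Agrachev--Barilari--Rizzi
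\cite{ABR}.

\section{Preliminaries. Coordinates.}

We work over $\R$, with $m=n-1\ge2$. Curves are analytic. Equivalence of germs
of distributions may be taken either smooth or analytic.

\subsection{The tower}
Set $\Delta_0=T\R^n$. A point of $\Pp^{k}(n)$ is a point $q\in\Pp^{k-1}(n)$
together with a line in $\Delta_{k-1}(q)$, and $\Delta_k$ consists of the
vectors which project into that line. The prolongation $\gamma^k$ of a
nonconstant curve $\gamma$ in $\R^n$ is the curve of tangent lines of
$\gamma^{k-1}$, extended across singular points by continuity. If $\gamma$ is
well-parameterized then $\gamma^k$ is immersed for large $k$ (Nobile's theorem;
see \cite{CM}).

We need one fact about symmetries \cite{SY}: \emph{for $m\ge2$, a local
diffeomorphism of $\Pp^k(n)$ which preserves $\Delta_k$ also preserves the
tangent bundle $F$ of the fibers of $\Pp^k(n)\to\R^n$.} Indeed the $(k-1)$-st
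derived distribution of $\Delta_k$ is the pull-back of $\Delta_1$, and $F$ is
its only involutive subdistribution of corank one.

\subsection{Kumpera--Ruiz charts}
We use the charts of \cite{M04,CM} in the following notation. Choose local
coordinates $(w_0,u^0)$ on $\R^n$, where $u^0$ has $m$ entries, and a word
$r_1r_2\ldots$ in the letters $0,1,\ldots,m$. Given $(w_{i-1},u^{i-1})$,
rearrange these $n$ functions into a pair $(w_i,g^i)$:
\begin{itemize}
\item if $r_i=0$, put $w_i=w_{i-1}$ and $g^i=u^{i-1}$;
\item if $r_i=r>0$, put $w_i=u^{i-1}_r$, and let $g^i$ be $u^{i-1}$ with its
$r$-th entry replaced by $w_{i-1}$. We call this a \emph{switch in slot $r$}.
\end{itemize}
On the lines where $dw_i\ne0$ take $u^i=dg^i/dw_i$ as fiber coordinates. Then
$w_0,u^0,\ldots,u^k$ form a \emph{KR chart} on $\Pp^k(n)$, in which $\Delta_k$
is given by
\begin{equation}\label{theta}
\theta^i:=dg^i-u^i\,dw_i=0,\qquad i=1,\ldots,k .
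\end{equation}
The forms $dw_k,du^k$ are a coframe for $\Delta_k$. For any choice of base
coordinates, every point above their domain lies in one of these charts. The
\emph{constants} of a point are the values of its coordinates. So the forms
without constants are the germs at the origins of KR charts.

An integral curve in a chart is determined by its initial point and the
functions $w_k(t),u^k(t)$: integrate \eqref{theta} downwards. If no $w_i$,
$1\le i\le k$, is constant on it, then it is the prolongation of its projection
to $\R^n$.

\subsection{Nilpotent approximation}
Let $D$ be bracket generating at $p$, and let $D_s(p)$ be spanned by the
brackets of length at most $s$ of sections of $D$. The dimensions of the
$D_s(p)$ form the \emph{small growth vector}. Coordinates centered at $p$, with
positive integer weights, are \emph{privileged} if $D_s(p)$ is spanned by the
coordinate directions of weight at most $s$, and if applying fewer than $w$
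sections of $D$ to a coordinate of weight $w$ always gives a function vanishing
at $p$. In such coordinates a frame of $D$ has only terms of weight $\ge-1$.
Its terms of weight $-1$ span the nilpotent approximation $\widehat D$. Up to
equivalence, the germ of $\widehat D$ at $0$ depends only on the germ of $D$ at
$p$ \cite{Be,AM}.

\section{Language. Results.}

\subsection{The strongly nilpotent points.}

\begin{thm}\label{strong}
For $p\in\Pp^k(n)$, $k\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Delta_k$ is strongly nilpotent at $p$.
\item[(b)] In some coordinates centered at $p$, $\Delta_k$ is invariant under
dilations with positive integer weights.
\item[(c)] For a suitable choice of base coordinates, $p$ is the origin of a KR
chart.
\end{itemize}
\end{thm}

Mormul's \emph{singularity classes} are labeled by the words in $1,\ldots,n$
which start with $1$ and in which no letter exceeds the maximum of the earlier
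letters by more than one. Every germ has a normal form indexed by such a word,
and the word is an invariant of the germ (\cite{M04},
\cite[Theorem 2.1]{M23}; see \cite[\S3]{Si}).

\begin{cor}\label{one}
Each singularity class of special $m$-flags contains exactly one strongly
nilpotent germ, up to equivalence.
\end{cor}

\subsection{Approximations by curves.}
Let $\gamma(t)$ be a curve germ in $\R^n$ with $\gamma^j$ immersed, $j\ge1$.
Choose a word whose charts contain the prolongations of $\gamma$. Along
$\gamma$ no $w_i$, $i\ge1$, is constant, and $\dot w_{j+1}(0)\ne0$. We take
$r_i=0$ for $i>j+1$.

\begin{defn}
The \emph{adjoint system} of $\gamma$ is the following system for $\R^m$-valued
functions $\beta^1(t),\beta^2(t),\ldots$:
\begin{equation}\label{adj}
\dot\beta^1=0,\qquad
\dot\beta^{i+1}_l=
\begin{cases}
\beta^i\cdot\dot u^i&\text{if } l=r_{i+1},\\
-\dot w_i\,\beta^i_l&\text{otherwise.}
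\end{cases}
\end{equation}
Let $V$ be the space of all functions $\dot\beta^{j+1}$ arising from solutions.
The \emph{leading spaces} of $\gamma$ are
$$V_e=\{\lambda\in\R^m:\ \text{some element of $V$ is }
\lambda t^e+O(t^{e+1})\},\qquad e\ge0 .$$
\end{defn}

The system is solved by quadratures, with one vector of initial values at each
level. If $\dot\beta^{i+1}=0$ then $\beta^i=0$, because $w_i$ and $w_{i+1}$ are
nonconstant. Hence $\dim V=\sum\dim V_e=jm$. Write $e_*$ for the largest $e$
with $V_e\ne0$. Choose a basis of each $V_e$, and list all the basis vectors as
$\lambda_a\in V_{e_a}$, $a=1,\ldots,jm$.

\begin{thm}\label{stable}
Let $k=j+b$ with $b>e_*$, and let $p=\gamma^k(0)$.
\begin{itemize}
\item[(a)] The nilpotent approximation of $D=\Delta_k$ at $p$ is the Pfaffian
system
$$d\xi_s=\xi_{s+1}\,dt\quad(0\le s<b),\qquad
dz_a=t^{e_a}(\lambda_a\cdot\xi_0)\,dt\quad(1\le a\le jm)$$
in the variables $t,z_a\in\R$ and $\xi_0,\ldots,\xi_b\in\R^m$.
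\item[(b)] The dimension of $D_s(p)/D_{s-1}(p)$ is $m$ for $2\le s\le b+1$, and
is $\dim V_e$ for $s=b+2+e$. The degree of nonholonomy is $b+2+e_*$.
\item[(c)] Let $\tilde\gamma$ be a second curve satisfying the hypotheses with
the same $j$ and $b$. The two nilpotent approximations are equivalent if and
only if a single element of $GL_m(\R)$ maps $V_e$ onto $\tilde V_e$ for all $e$.
\end{itemize}
\end{thm}

\begin{eg}
Take $\gamma=(t^2,t^{2j+1},0,\ldots,0)$. The word is $0^j1$, the $\beta^j$ are
the vector polynomials of degree less than $j$ in $t^2$, and $u^j$ is a
multiple of $(t,0,\ldots,0)$. For $0\le i<j$ the space $V_{2i}$ is the first
coordinate axis and $V_{2i+1}$ is the complementary coordinate hyperplane.
\end{eg}

\subsection{Moduli.}

\begin{thm}\label{moduli}
For every $m\ge2$ and all sufficiently large $k$ there is a family of points of
$\Pp^k(m+1)$, depending polynomially on
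$$\mathbf c\in(\R\setminus0)\times\R^{\binom{m-1}2},$$
whose small growth vectors are all equal and whose nilpotent approximations are
pairwise inequivalent. For $m=2$ every $k\ge28$ will do.
\end{thm}

Theorem \ref{moduli} is proved in section 5, and the other statements in
section 4.

\section{Tools and proofs.}

\subsection{Recognizing an approximation}
The following standard lemma spares us from computing the small growth vector
in advance.

\begin{lem}\label{rec}
Suppose that, in coordinates with positive integer weights, a frame
$Z_0,\ldots,Z_m$ of $D$ has only terms of weight $\ge-1$, and that the parts
$\widehat Z_i$ of weight $-1$ are bracket generating at $0$. Then the
coordinates are privileged, and the $\widehat Z_i$ span $\widehat D$.
\end{lem}

\noindent\textbf{Proof.} A bracket of length $s$ of the $Z_i$ has weight
$\ge-s$, and its part of weight $-s$ is the same bracket of the $\widehat Z_i$.
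The value of the latter at $0$ involves only directions of weight exactly $s$,
so by hypothesis such values span all these directions. By induction on $s$,
$D_s(0)$ is the span of the directions of weight at most $s$. Each $Z_i$ lowers
the weighted order of a function by at most one, which gives the second
condition. Q.E.D.

\subsection{Proof of Theorem \ref{strong}.}
(a) implies (b), since $\widehat D$ is invariant under its dilations.

\smallskip
\emph{(b) implies (c).} Let $\delta_\tau$, $0<\tau\le1$, be the dilations. They
preserve $\Delta_k$, hence $F$. Let $f$ be a function pulled back from $\R^n$,
with $f(p)=0$, and let $f_1,f_2,\ldots$ be the weighted homogeneous parts of
its Taylor series at $p$. Then
$$f_d=\lim_{\tau\to0}\tau^{-d}\,\delta_\tau^*(f-f_1-\cdots-f_{d-1})$$
in the $C^1$ topology near $p$. By induction on $d$, each $f_d$ is annihilated
by $F$, and so is also pulled back from $\R^n$. Moreover $df(p)$ is the finite
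sum of the $df_d(p)$. We can therefore find base coordinates $(w_0,u^0)$ which
vanish at $p$ and are homogeneous under $\delta_\tau$.

Take a KR chart over these coordinates containing $p$. We show by induction
that each $u^i_l$ is homogeneous and vanishes at $p$. By the inductive
hypothesis $g^i_l$ and $w_i$ are homogeneous, say of degrees $d$ and $d'$. On
$\Delta_k$ we have $dg^i_l=u^i_l\,dw_i$. This equation determines $u^i_l$,
because the restriction of $dw_i$ to $\Delta_k$ is a monomial in the
coordinates times $dw_k$. Pulling it back by $\delta_\tau$ gives
$$u^i_l\circ\delta_\tau=\tau^{d-d'}u^i_l .$$
As $\tau\to0$ the left side tends to the constant $u^i_l(p)$. Since $u^i_l$ is
not constant, $d>d'$ and $u^i_l(p)=0$. Thus $p$ is the origin of the chart.

\smallskip
\emph{(c) implies (a).} Give weight $1$ to $w_k$ and to the $u^k_l$. Every
other coordinate occurs exactly once among the $g^i_l$. Working downwards, give
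$g^i_l$ the sum of the weights of $u^i_l$ and $w_i$. All the forms
\eqref{theta} become homogeneous, so the frame of $\Delta_k$ dual to
$dw_k,du^k$ is homogeneous of weight $-1$. It is bracket generating, and Lemma
\ref{rec} gives $\widehat{\Delta}_k=\Delta_k$. (This implication is Mormul's
\cite{M04}.) Q.E.D.

\medskip
\noindent\textbf{Proof of Corollary \ref{one}.} Mormul's normal forms are the
KR charts with a different ordering of the $n$ functions at each level: the
function chosen as $w_i$ moves to the front of the list, and the $i$-th letter
records its previous position. Each function in the list descends, by taking
slopes, from one base coordinate. Number the base coordinates in the order in
which their descendants are first chosen. The resulting word labels a
singularity class. So by Theorem \ref{strong} the strongly nilpotent germs are,
up to equivalence, the forms without constants indexed by these words, one for
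each word. Distinct words give inequivalent germs. Q.E.D.

\subsection{Straightening a prolonged curve.}
Let $\Gamma=\gamma^j$, and parameterize it by the function
$t=w_{j+1}-w_{j+1}(\Gamma(0))$. On $\Pp^j(n)$ set
$\xi=g^{j+1}-g^{j+1}(\Gamma(t))$. Then $dt,d\xi$ is a coframe for $\Delta_j$.
Write $O(r)$ for a function vanishing to order $r$ along $\Gamma$.

\begin{lem}\label{straight}
The functions $t,\xi$ extend to coordinates $(t,\xi,z)$ in which $\Gamma$ is the
$t$-axis and $\Delta_j$ is given by $dz_a=A_a\,dt+B_a\cdot d\xi$, where
$$A_a=C_a(t)\cdot\xi+O(2),\qquad B_a=O(1),\qquad
C_a(t)=\lambda_at^{e_a}+(\text{higher powers of }t).$$
\end{lem}

\noindent\textbf{Proof.} Let $\theta=\sum_{i\le j}\beta^i\cdot\theta^i$ be any
form annihilating $\Delta_j$. Since $d\theta^i=dw_i\wedge du^i$, along $\Gamma$
we have
\begin{equation}\label{contract}
\iota_{\dot\Gamma}d\theta=\sum_{i=1}^j\big(\dot\beta^i\cdot\theta^i+\alpha^i\big),
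\qquad
\alpha^i=\beta^i\cdot(\dot w_i\,du^i-\dot u^i\,dw_i).
\end{equation}
In particular this contraction depends only on the values of $\theta$ along
$\Gamma$.

The form $\alpha^i$ is a combination of $dw_{i+1}$ and $dg^{i+1}$ which kills
$\dot\Gamma$. Hence it is a combination of the entries of $\theta^{i+1}$, with
the coefficients it has on $dg^{i+1}$. For $i=j$ we read $\theta^{j+1}$ as
$d\xi$. Those coefficients are the negatives of the right side of \eqref{adj}.
So for a solution of \eqref{adj} we have
$\alpha^i=-\dot\beta^{i+1}\cdot\theta^{i+1}$, and \eqref{contract} telescopes to
$$\iota_{\dot\Gamma}d\theta=-\dot\beta^{j+1}\cdot d\xi .$$

Choose a basis of solutions $(\beta^1_a,\ldots,\beta^j_a)$ such that
$C_a=-\dot\beta_a^{j+1}$ has leading term $\lambda_at^{e_a}$. The corresponding
forms $\theta_a$ frame the annihilator of $\Delta_j$ along $\Gamma$. As
$\theta_a(\dot\Gamma)=0$, there are functions $z_a$ vanishing on $\Gamma$ with
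$dz_a=\theta_a$ along $\Gamma$. Then $(t,\xi,z)$ are coordinates, and
$\Delta_j$ is defined by forms $dz_a-A_a\,dt-B_a\cdot d\xi$ with $A_a,B_a$
vanishing on $\Gamma$. Such a form agrees with $\theta_a$ along $\Gamma$, and
the contraction of its differential with $\partial_t$ is $dA_a$ there. Thus
$dA_a=C_a\cdot d\xi$ along $\Gamma$. Q.E.D.

\subsection{Proof of Theorem \ref{stable}.}
Prolong the system of Lemma \ref{straight} $b$ times, with fiber coordinates
$\xi_s=d^s\xi/dt^s$. The point $p$ is the origin, and $\Delta_k$ is spanned by
the constant fields $Y=y\cdot\partial_{\xi_b}$, $y\in\R^m$, together with
$$\partial_t+\sum_{s<b}\xi_{s+1}\cdot\partial_{\xi_s}
+\sum_a(A_a+B_a\cdot\xi_1)\,\partial_{z_a}.$$
Give $t$ weight $1$, $\xi_s$ weight $b+1-s$, and $z_a$ weight $b+2+e_a$. The
$O(2)$ part of $A_a$ and the term $B_a\cdot\xi_1$ have weight at least $2b+1$,
which exceeds $b+1+e_a$ because $b>e_*$. So the last field has weight $\ge-1$,
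and its part of weight $-1$ is
$$X=\partial_t+\sum_{s<b}\xi_{s+1}\cdot\partial_{\xi_s}
+\sum_at^{e_a}(\lambda_a\cdot\xi_0)\,\partial_{z_a}.$$
We compute
\begin{equation}\label{brackets}
\ad_X^{\,s}Y=\pm\,y\cdot\partial_{\xi_{b-s}}\quad(s\le b),\qquad
\ad_X^{\,b+1+e}Y=\pm\sum_a\frac{d^e(t^{e_a})}{dt^e}(\lambda_a\cdot y)\,\partial_{z_a}.
\end{equation}
The $\lambda_a$ with $e_a=e$ are independent, so these fields and $X$ span the
tangent space at $0$. Lemma \ref{rec} now gives (a) and (b).

For (c), note that for any distribution $E$ the iterated bracket induces a
multilinear map
$$\mu_s:E(0)\times\cdots\times E(0)\to E_s(0)/E_{s-1}(0),\qquad
(Z_1,\ldots,Z_s)\mapsto[Z_1,[Z_2,\ldots,Z_s]\ldots],$$
which equivalences respect. Take $E=\widehat D$, and let $L\subset E(0)$ be the
hyperplane of the $Y$'s. The map $\mu_2$ vanishes on $L$. It vanishes on no
other hyperplane: since $m\ge2$, another hyperplane contains some $X+Y'$ and
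some $Y\ne0$, and $\mu_2(X+Y',Y)\neq0$. So $L$ is intrinsic.

The fields \eqref{brackets} commute with one another. Hence for $Z=\tau X+Y'$
with $\tau\ne0$ we have
$$\mu_s(Z,\ldots,Z,Y)=\tau^{s-1}\mu_s(X,\ldots,X,Y).$$
The kernel of this linear function of $Y\in L$ is therefore intrinsic too. For
$s=b+2+e$ it is the annihilator of $V_e$, by \eqref{brackets}. So an
equivalence of nilpotent approximations induces a linear isomorphism matching
all the $V_e$. Conversely, such an isomorphism matches the systems in (a) after
linear changes of the $\xi_s$ and of the $z_a$ of each weight. Q.E.D.

\section{Double switches. Birth of a modulus.}

By Theorem \ref{stable} it suffices to find curves whose arrangements $(V_e)$
have moduli. We will repeatedly use the following remark. If a basis of $V$ has
linearly independent leading terms, then $V_e$ is spanned by the leading
coefficients of the basis elements of order $e$.

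\subsection{The effect of a double switch}
Write vectors of $\R^m$ as $(\beta_1,\beta')$, with $\beta'\in\R^{m-1}$.

\begin{lem}\label{double}
Suppose that at some level $J$ we have, along $\gamma$,
$$w_J=t^3,\qquad u^J=u^J(0)+(t^2,\ \ell t^2+ct^4),\qquad \ell,c\in\R^{m-1},$$
and take $r_{J+1}=r_{J+2}=1$. Then $\gamma^{J+1}$ is immersed, and
$w_{J+2}=\frac32t$. With $j=J+1$, the space $V$ is spanned by the functions
\begin{equation}\label{first}
(1,0),\qquad t\,(-2c\cdot\lambda,\ \lambda)\quad(\lambda\in\R^{m-1}),
\end{equation}
and by functions $T\beta$ depending linearly on the possible $\beta=\beta^J$.
Put $h=\beta_1+\ell\cdot\beta'$. If
$$h=\eta\,t^{q+2}+O(t^{q+3}),\qquad\beta'=\lambda t^q+O(t^{q+1}),$$
where $q\ge-2$ and $\lambda=0$ when $q<0$, then
\begin{equation}\label{T}
T\beta=\frac{6\,t^{q+4}}{q+3}
\left(\frac{q+3}{2(q+4)}\,\eta-\frac{q+5}{q+4}\,c\cdot\lambda,\ \ \lambda\right)
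+O(t^{q+5}).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} We have $\dot w_{J+1}=2t$ and
$u^{J+1}=(\frac32t,\ \ell+2ct^2)$. Writing $\sigma=\beta^{J+1}$, the system
\eqref{adj} reads
$$\dot\sigma=(2t\,h+4t^3c\cdot\beta',\ -3t^2\beta'),\qquad
\dot\beta^{J+2}=(\tfrac32\sigma_1+4t\,c\cdot\sigma',\ -2t\sigma').$$
Constant $\sigma$ gives the span of \eqref{first}. Define $T\beta$ to be
$\dot\beta^{J+2}$ for the choice $\sigma(0)=0$. Then
$$\sigma_1=\frac{2\eta+4c\cdot\lambda}{q+4}\,t^{q+4}+\cdots,\qquad
\sigma'=-\frac{3\lambda}{q+3}\,t^{q+3}+\cdots,$$
and substitution gives \eqref{T}. Q.E.D.

\medskip
In particular, if $h$ has order $d$ and $\beta'=O(t^d)$, then $T\beta$ has
order $d+2$ and leading direction $(1,0)$.

\subsection{Width two}\label{two}
Let $m=2$, take the word $0\,1\,1\,0\,1\,1$, and name the coordinates
$w_1=x$, $u^1=(P,Q)$, $u^2=(s,R)$. In this subsection primes denote $d/ds$.
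Then
$$dx=s\,dP,\quad dQ=R\,dP,\quad w_3=w_4=s,\quad u^3=(P',R'),\quad u^4=(P'',R'').$$
For $c\ne0$ define $\gamma_c$ by
$$s=t^3,\qquad P''=1+t^2,\qquad R''=1+\tfrac58t^2+ct^4,$$
with all coordinates of level at most $3$ vanishing at $t=0$. Lemma
\ref{double} applies with $J=4$ and $\ell=\frac58$, so $j=5$. The adjoint
system up to level $4$ is
$$(\beta^2)'=(\beta^1_1P'+\beta^1_2Q',\ -x'\beta^1_2),\quad
(\beta^3)'=(\beta^2_1+R'\beta^2_2,\ -P'\beta^2_2),\quad
(\beta^4)'=-\beta^3 .$$
We take a basis of solutions, each with a nonzero initial value at just one
level. The table shows the leading term of $\beta^4$, up to a nonzero factor,
and the order and leading direction of $T\beta^4$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
\text{level}&\text{initial value}&\beta^4&\text{order}&\text{direction}\\ \hline
4&(1,0)&(1,0)&2&(1,0)\\
4&(-5,8)&(-5,8)&4&(-\frac54c,\,1)\\
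3&(1,0)&s\,(1,0)&5&(1,0)\\
3&(-5,8)&s\,(-5,8)&7&(-\frac87c,\,1)\\
2&(1,0)&s^2(1,0)&8&(1,0)\\
2&(0,1)&s^3(1,-1)&11&(1,0)\\
1&(1,0)&s^4(1,0)&14&(1,0)\\
1&(0,1)&s^6(-5,8)&22&(\kappa-\frac{23}{22}c,\,1)\\ \hline
\end{array}
$$
In the second and fourth rows $h=\beta^4_1+\frac58\beta^4_2$ vanishes
identically. In the rows with direction $(1,0)$ it has the same order as
$\beta^4$. So the first seven rows follow at once from \eqref{T}.

The value $\ell=\frac58$ was chosen for the sake of the last row. There
$\beta^2=(Q,-x)$ and $(\beta^3)'=(Q-xR',\,xP')$. Put $\varepsilon=\frac3{40}$.
Up to terms of relative order $s^{4/3}$, which is where $c$ first enters,
\begin{align*}
P'&=s+8\varepsilon s^{5/3},& R'&=s+5\varepsilon s^{5/3},&
R&=\tfrac12s^2+\tfrac{15}8\varepsilon s^{8/3},\\
x&=\tfrac13s^3+\tfrac{24}{11}\varepsilon s^{11/3},&
Q&=\tfrac18s^4+\tfrac{141}{112}\varepsilon s^{14/3}.
\end{align*}
To the same accuracy
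$$Q-xR'=-\tfrac5{24}s^4+\big(\tfrac{141}{112}-\tfrac{127}{33}\big)\varepsilon s^{14/3},
\qquad xP'=\tfrac13s^4+\tfrac{160}{33}\varepsilon s^{14/3},$$
and therefore
$$8(Q-xR')+5xP'=\tfrac{543}{154}\,\varepsilon s^{14/3}+O(s^{16/3}).$$
Integrating twice in $s=t^3$ gives $\beta^4_2=\lambda t^{18}+\cdots$ and
$h=\eta t^{20}+\cdots$, with $\lambda$ and $\eta$ nonzero and independent of
$c$. Formula \eqref{T} with $q=18$ gives the last row, with
$\kappa=21\eta/(44\lambda)\ne0$.

The functions \eqref{first} have orders $0$ and $1$. So we have ten elements of
$V$ with ten distinct orders, and $\dim V=10$. Every nonzero $V_e$ is a line,
$e_*=22$, and
$$V_0=\R(1,0),\quad V_1=\R(-2c,1),\quad V_4=\R(-\tfrac54c,1),\quad
V_{22}=\R(\kappa-\tfrac{23}{22}c,1).$$
The first three lines are distinct. The cross-ratio of the four is
\begin{equation}\label{cross}
\frac{(\kappa-\frac{23}{22}c)+2c}{-\frac54c+2c}=\frac{14}{11}+\frac{4\kappa}{3c},
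\end{equation}
and it determines $c$. Theorem \ref{stable}, with $b\ge23$, proves Theorem
\ref{moduli} for $m=2$.

\subsection{Raising the width}
We prove the following statement by induction on $m\ge2$. Together with
Theorem \ref{stable}, it implies Theorem \ref{moduli}.

\medskip
\noindent\emph{Hypothesis $H_m$.} There are a word of length $j+1$ and curves
$\gamma_{\mathbf c}$, $\mathbf c\in(\R\setminus0)\times\R^{\binom{m-1}2}$,
whose KR coordinates for this word are polynomials in $t$ and $\mathbf c$, such
that
\begin{itemize}
\item[(i)] $w_{j+1}=\frac32t$, and the orders of the $w_i-w_i(0)$, $i\ge1$, are
finite and independent of $\mathbf c$;
\item[(ii)] the dimensions of the $V_e(\mathbf c)$ are independent of
$\mathbf c$;
\item[(iii)] if $G\in GL_m(\R)$ maps $V_e(\mathbf c)$ onto
$V_e(\tilde{\mathbf c})$ for all $e$, then $\mathbf c=\tilde{\mathbf c}$ and
$G$ is a scalar.
\end{itemize}

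\medskip
Subsection \ref{two} gives $H_2$. For (iii) use \eqref{cross}, and the fact that
an automorphism of $\R^2$ fixing three lines is a scalar.

\smallskip
\noindent\textbf{The new curves.} Assume $H_m$. Parameterize the old curve by
$s=w_{j+1}$, so that $u^{j+1}=\phi(s)$ is a polynomial. Fix an integer $N$,
independent of $\mathbf c$, which exceeds $\deg\phi$, $e_*+1$, and the sum of
the orders of the $w_i-w_i(0)$, $1\le i\le j$. Put $J=j+1+N$.

Add a new slot in front of the $m$ old ones. Keep the old switches in the old
slots, then append $N$ zeros and two switches in the new slot. For $c\in\R^m$
with first entry $1$, prescribe
$$w_J=s=t^3,\qquad u^J=(t^2,\ ct^4).$$
Integrate downwards. As initial values use those of the prolonged old curve in
the old slots, and $0$ in the new slot. After $N$ integrations
$u^{j+1}=(0,\phi(t^3))+O(t^{3N+2})$. It follows that all coordinates of level at
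most $j+1$ agree modulo $t^{3N+2}$ with the old ones evaluated at $s=t^3$, the
new slot being $0$ to this order. This gives (i). The vector $c$ adds $m-1$
parameters, and $\binom{m-1}2+m-1=\binom m2$.

\smallskip
\noindent\textbf{Their leading spaces.} Up to level $J$ the new slot of the
adjoint system obeys $\dot\beta^{i+1}_1=-\dot w_i\beta_1^i$. We choose a basis
of solutions of two kinds.

Solutions of the first kind have $\beta^i_1=0$ for all $i\le J$. Up to level
$j+1$ they agree modulo $t^{3N+2}$ with the old solutions having the same
initial values. The old $\beta^{j+1}$ are the constants plus the primitives of
elements of $V$, and the nonzero ones have order at most $e_*+1<N$ in $s$. So
their leading terms are unchanged. Passing to level $J$ integrates $N$ more
times in $s$. We obtain a basis with
$$\beta^J=(0,\ \lambda t^{3e}+\cdots),$$
where $\lambda$ runs over a basis of $W_e$. Here $W_e=\R^m$ for $0\le e\le N$,
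and $W_{N+1+e}=V_e$ for $e\ge0$.

A solution of the second kind has initial value $(1,0)$ at one level $i\le J$,
and $0$ at the other levels. The order $d$ of $\beta^J_1$ is the sum of the
orders of the $w_l-w_l(0)$ for $i\le l<J$. These numbers $d$ are distinct
multiples of $3$, are independent of the parameters, and are at most $6N$. The
old slots are fed only by the terms $\beta^l_1\dot u^l_1$ with $l\le j$. So they
are $O(t^{3N+2})$ at level $j+1$, and $O(t^{6N+2})$ at level $J$.

Apply Lemma \ref{double} with $\ell=0$. The second kind yields elements of
orders $d+2\equiv2\pmod3$, with direction $(1,0)$. The first kind yields
elements of orders $3e+4$. With \eqref{first}, all the leading terms are
independent. So the new leading spaces $V^+_e$ satisfy (ii), and
\begin{gather*}
V_0^+=\R(1,0),\qquad
V_1^+=\{(-2\,c\cdot\lambda,\ \lambda):\lambda\in\R^m\},\\
V^+_{3e+4}=\Big\{\Big(-\frac{3e+5}{3e+4}\,c\cdot\lambda,\ \lambda\Big):
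\lambda\in W_e\Big\}.
\end{gather*}

\smallskip
\noindent\textbf{Rigidity.} Let $G$ match the new spaces for $(\mathbf c,c)$
with those for $(\tilde{\mathbf c},\tilde c)$. It preserves $V_0^+$, so it
induces an automorphism of the quotient $\R^m$. The image of $V^+_{3e+4}$ in
this quotient is $W_e$, so the induced map matches the old leading spaces. By
$H_m$, $\mathbf c=\tilde{\mathbf c}$ and the induced map is a scalar. After
rescaling $G$,
$$G(y,\lambda)=(\tau y+\psi\cdot\lambda,\ \lambda)$$
for some $\tau\in\R$ and $\psi\in\R^m$. The spaces $V_1^+$ and $V_4^+$ give
$$\psi-2\tau c=-2\tilde c,\qquad\psi-\tfrac54\tau c=-\tfrac54\tilde c .$$
Hence $\tilde c=\tau c$ and $\psi=0$. Comparing first entries gives $\tau=1$.
This proves (iii), so $H_{m+1}$ holds, and Theorem \ref{moduli} follows. Q.E.D.

\section{Open Problems.}

\subsection*{On low levels}\
\smallskip

\noindent Q1. Theorem \ref{stable} says nothing when $b\le e_*$, where terms
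quadratic in $\xi$ can enter the approximation. Is the small growth vector at an
arbitrary point $p$ given by the adjoint system of a generic integral curve
through $p$?

\medskip
\noindent Q2. We made no effort to lower the bound $28$. At what length do the
nilpotent approximations of special $2$-flags first have a modulus?

\subsection*{On leading spaces}\
\smallskip

\noindent Q3. For fixed $m$, is the number of moduli of nilpotent approximations
bounded independently of the length $k$?

\medskip
\noindent Q4. Which arrangements $(V_e)$ are the leading spaces of a curve germ?

\end{document}
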